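\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Kesten_thm}{Kesten's Theorem}
\newtheorem*{Kashin_thm}{Kashin's Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\Cbb{\mathbb{C}}
\newcommand\Ebb{\mathbb{E}}
\newcommand\Fbb{\mathbb{F}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Zbb{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Amenability, residual spectrum,\\ and the spaces $\ell^p(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi asked whether an element of a group algebra which is bounded below on
$\ell^p(G)$ must be invertible there.
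We prove that this is so for every amenable group and every $p$, and that for
the free group on two generators it is so exactly when $p \geq 2$.
For each $1 \leq p < 2$, the same assertion for square matrices over the group
algebra is shown to be equivalent to amenability.
\end{abstract}

\maketitle

\section{Introduction}

An injective linear map from a finite dimensional space to itself is surjective.
In \cite{Choi}, Choi studied how much of this fact survives for convolution
operators on a discrete group $G$.
This article treats the case which he left unresolved, that of the spaces
$\ell^p(G)$ with $p \ne 2$.

An operator $T$ is \emph{bounded below} if there is a $c > 0$ such that
$\|Tx\| \geq c \|x\|$ for all $x$.
By the \emph{residual spectrum} of $T$ we will mean the set of $z \in \Cbb$ for
which $T - z$ is bounded below but not surjective.
It is empty precisely when each point of the spectrum is an approximate
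eigenvalue.
If a unital algebra $\mathcal A$ acts on a Banach space $X$, the pair
$(\mathcal A,X)$ is \emph{surjunctive} if all elements of $\mathcal A$ have empty
residual spectrum on $X$.

Choi proved that $(\Cbb G,\ell^2(G))$ is surjunctive for every group $G$.
He also observed that, by a theorem of Runde, $(\ell^1(G),\ell^1(G))$ is
surjunctive when $G$ is virtually abelian.
In the other direction, an example of Willis \cite{Willis} shows that
$(\Cbb \Fbb_2,\ell^1(\Fbb_2))$ is not surjunctive, where $\Fbb_2$ is free on two
generators.
In \cite[\S5]{Choi}, Choi posed the problem of deciding surjunctivity of
$(\Cbb G,\ell^p(G))$ for $p \ne 2$ beyond the virtually abelian case.
He singled out $\Fbb_2$ with $1 < p < \infty$ (Question 5.1) and the integer
Heisenberg group (Question 5.2).

For groups of polynomial growth there is a natural approach.
By work of Tessera \cite{Tessera} (see also \cite{ABK}, \cite{ShinSun}), whether
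an element of $\Cbb G$ is bounded below on $\ell^p(G)$ does not then depend on
$p$, and the problem can be reduced to $p=2$.
No such reduction is available for amenable groups in general, since the spectrum
may depend on $p$ already for solvable groups.
Nevertheless the conclusion holds for all of them, and with no decay assumption
on the operator.
Call a bounded operator \emph{equivariant} if it commutes with right
translations.

\begin{thm} \label{amenable_thm}
Let $G$ be amenable, let $1 \leq p \leq 2$, and let
$T:\ell^p(G)^n \to \ell^p(G)^m$ be equivariant and bounded below.
Then $n \leq m$, and if $n = m$ then $T$ is invertible.
\end{thm}

The content of the theorem is its second assertion.
Inequalities like the first were obtained for operators of finite range by
Gournay \cite{Gournay}, using a notion of $\ell^p$-dimension.

For $p < 2$, both assertions fail in every nonamenable group, whether or not it
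contains $\Fbb_2$.

\begin{thm} \label{nonamenable_thm}
Let $G$ be nonamenable, let $1 \leq p_0 < 2$, and let $k$ be a positive integer.
There are $m \geq 1$, $n \geq km$, and an $m \times n$ matrix over $\Zbb G$ which
is bounded below as an operator from $\ell^p(G)^n$ to $\ell^p(G)^m$ for every
$1 \leq p \leq p_0$.
\end{thm}

This is an analytic counterpart of a theorem of Bartholdi \cite{Bartholdi}, by
which a nonamenable group admits injective linear cellular automata, on finitely
supported configurations, that decrease the dimension of the alphabet.
Together the two theorems characterize amenability.

\begin{thm} \label{characterization}
For a group $G$ and $1 \leq p < 2$, each of these conditions implies the others:
\begin{enumerate}
\item \label{c_amen}
$G$ is amenable.
\item \label{c_cohopf}
For no $n$ is $\ell^p(G)^n$ equivariantly isomorphic to a proper closed invariant
subspace of itself.
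\item \label{c_matrix}
$(M_n(\Cbb G),\ell^p(G)^n)$ is surjunctive for every $n$.
\item \label{c_finite}
$(\Cbb[G \times K],\ell^p(G \times K))$ is surjunctive for every finite group $K$.
\end{enumerate}
\end{thm}

For the group algebra itself we obtain the following, which answers Choi's
question about $\Fbb_2$ and settles his problem for all amenable groups.

\begin{thm} \label{scalar_thm}
Let $1 \leq p \leq \infty$.
If $G$ is amenable or $p \geq 2$, then $(\ell^1(G),\ell^p(G))$ is surjunctive.
If $G$ contains $\Fbb_2$ and $p < 2$, then $(\Cbb G,\ell^p(G))$ is not
surjunctive.
\end{thm}

One case is not decided here.
If $p<2$ and $G$ is nonamenable but does not contain $\Fbb_2$, I do not know
whether one can always take $n=1$ in a counterexample to (\ref{c_matrix}).

Section \ref{prelim_section} fixes notation and states the classical results that
will be used.
Section \ref{threshold_section} treats the range $p \geq 2$ and the free group,
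where the arguments are short and show why the threshold is at $2$.
Theorems \ref{amenable_thm} and \ref{nonamenable_thm} are proved in Sections
\ref{amenable_section} and \ref{nonamenable_section}.
Section \ref{consequence_section} derives Theorem \ref{characterization} and shows
that $\ell^1(G)$ has infinite topological stable rank whenever $G$ is nonamenable.
The final section collects some questions.

\section{Preliminaries}

\label{prelim_section}

All groups are discrete and all Banach spaces are complex.
An element of $\ell^p(G)^n$ is a tuple $x = (x_1,\ldots,x_n)$ of functions on $G$,
and for finite $p$
\[
\|x\|_p^p = \sum_{i=1}^n \sum_{g \in G} |x_i(g)|^p .
\]
Right translation by $t \in G$ is given by $(R_t x)(g) = x(gt^{-1})$.
Let $\delta_i$ be the tuple whose $i$th entry is the characteristic function of
the identity and whose other entries are $0$.
For finite $p$, the vectors $R_t \delta_i$ span a dense subspace of $\ell^p(G)^n$.
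Duality will always refer to the bilinear pairing
$\langle x,y \rangle = \sum_{i,g} x_i(g) y_i(g)$.

An element $a$ of $\ell^1(G)$ acts on $\ell^p(G)$ by
\[
(a * x)(g) = \sum_{s \in G} a(s) x(s^{-1} g).
\]
In this way an $m \times n$ matrix over $\ell^1(G)$ defines an equivariant
operator from $\ell^p(G)^n$ to $\ell^p(G)^m$.

We will use the finiteness of the group von Neumann algebra in the following
standard form.

\begin{prop} \label{finite_prop}
Let $L$ be a closed, densely defined operator from $\ell^2(G)^n$ to $\ell^2(G)^m$
such that $R_t L = L R_t$ for all $t \in G$.
If $L$ is injective, then $n \leq m$.
If $n = m$, then $L$ is injective if and only if it has dense range.
\end{prop}

\begin{proof}
For an equivariant operator $S$ on $\ell^2(G)^l$, set
$\tau(S) = \sum_{i=1}^l \langle S \delta_i,\delta_i \rangle$.
If $S$ is a nonzero orthogonal projection, then $\tau(S) > 0$.
The partial isometry $U$ in the polar decomposition of $L$ is equivariant, and so
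$\tau(U^*U)$ and $\tau(UU^*)$ are both equal to
$\sum_{i,j,g} |(U\delta_i)_j(g)|^2$.
Hence
\[
n - \tau(1 - U^*U) = m - \tau(1 - UU^*).
\]
Here $1 - U^*U$ projects onto the kernel of $L$ and $1 - UU^*$ onto the orthogonal
complement of its range.
Both assertions follow.
\end{proof}

Amenability will enter through two criteria; see \cite{Paterson} for both.
The first is F\o lner's: $G$ is amenable if and only if there is a net of nonempty
finite sets $\Phi \subseteq G$ along which
$|s\Phi \triangle \Phi|/|\Phi| \to 0$ for each $s \in G$.
The second is spectral.

\begin{Kesten_thm} \cite{Kesten}
If $G$ is nonamenable and $\rho > 0$, then there are $s_1,\ldots,s_D \in G$, not
necessarily distinct, such that for all $f,f' \in \ell^2(G)$
\[
\Big| \sum_{i=1}^D \sum_{g \in G} f(g) f'(s_i g) \Big|
\leq \rho D \|f\|_2 \|f'\|_2 .
\]
\end{Kesten_thm}

\noindent
The theorem is usually stated for some $\rho < 1$.
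Listing all products of $j$ terms of the sequence replaces $\rho$ by $\rho^j$.
By repeating the sequence, we may also take $D$ as large as we wish.

The last ingredient comes from the local theory of Banach spaces.

\begin{Kashin_thm} \cite{Kashin} \cite{GarnaevGluskin}
For every $0 < \eta < 1$ there is a $\kappa > 0$ such that, for every $D$, the
space $\Rbb^D$ has a subspace of codimension at most $\eta D$ on which
$\|u\|_1 \geq \kappa \sqrt{D} \|u\|_2$.
\end{Kashin_thm}

\section{The threshold at $p = 2$}

\label{threshold_section}

Above the threshold, no hypothesis on the group is needed.

\begin{prop} \label{large_p}
Let $G$ be any group and let $X$ be $c_0(G)^n$ or $\ell^p(G)^n$ with
$2 \leq p < \infty$.
Every injective equivariant operator on $X$ has dense range.
Consequently $(M_n(\ell^1(G)),\ell^p(G)^n)$ is surjunctive for all
$2 \leq p \leq \infty$.
\end{prop}

\begin{proof}
Let $T$ be equivariant on $X$.
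The dual of $X$ is $\ell^q(G)^n$ for some $1 \leq q \leq 2$, and the transpose
$T'$ is equivariant.
The vectors $k_i = T' \delta_i$ belong to $\ell^2(G)^n$, so
\[
(Ly)(g) = \sum_{i=1}^n \sum_{t \in G} y_i(t) k_i(gt^{-1})
\]
defines a bounded operator from $\ell^2(G)^n$ to $\ell^\infty(G)^n$.
It agrees with $T'$ on finitely supported vectors, and hence on $\ell^q(G)^n$.
Restrict $L$ to those $y$ for which $Ly \in \ell^2(G)^n$.
The result is closed, densely defined, and commutes with right translations.

Suppose that the range of $T$ is not dense.
Then $T'$ is not injective and so neither is $L$.
By Proposition \ref{finite_prop}, some nonzero $z \in \ell^2(G)^n \subseteq X$
annihilates the range of $L$.
Thus $\langle Tz,y \rangle = \langle z,Ly \rangle = 0$ for every finitely supported
$y$, and $Tz = 0$.
This proves the first assertion.

An operator which is bounded below is injective and has closed range, so the
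second assertion follows for finite $p$.
If a matrix over $\ell^1(G)$ is bounded below on $\ell^\infty(G)^n$, then it is
bounded below, and hence invertible, on $c_0(G)^n$.
Its action on $\ell^\infty(G)^n$ is the second transpose of its action on
$c_0(G)^n$ and is therefore invertible as well.
\end{proof}

Below the threshold, a sum of three group elements is already a counterexample.
This extends to $1 < p < 2$ the phenomenon found for $p=1$ by Willis
\cite{Willis}.

\begin{prop} \label{free_prop}
Let $s,t \in G$ freely generate a free group, let $a = 1 + s + t$, and let
$1 \leq p < 2$.
Then $a$ is not surjective on $\ell^p(G)$, and for all $x \in \ell^p(G)$
\[
\|a * x\|_p \geq (2^{1/p} - 2^{1 - 1/p}) \|x\|_p .
\]
\end{prop}

\begin{proof}
The operator is a direct sum over the right cosets of $\langle s,t \rangle$, so we
may assume that $G = \langle s,t \rangle$.
Form a graph on $G \times \{0,1\}$ by joining $(g,0)$ to $(g,1)$, $(sg,1)$, and
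$(tg,1)$.
Contracting the edges of the first kind gives the Cayley graph of $G$, so this
graph is a $3$-regular tree.
Regard $x$ as a function on $G \times \{0\}$ and $a*x$ as a function on
$G \times \{1\}$.
The value of $a*x$ at a vertex is then the sum of $x$ over its neighbors.

Fix an end of the tree, so that each vertex has one parent and two children.
If $v \in G \times \{0\}$ has children $y_1,y_2$ and grandchildren
$w_1,\ldots,w_4$, then
\[
2 x(v) = (a*x)(y_1) + (a*x)(y_2) - \sum_{j=1}^4 x(w_j).
\]
Distinct vertices have disjoint sets of children and disjoint sets of
grandchildren.
The inequalities of Minkowski and H\"older therefore give
\[
2 \|x\|_p \leq 2^{1-1/p} \|a*x\|_p + 4^{1-1/p} \|x\|_p ,
\]
which rearranges to the stated estimate.

Next define $\varphi$ on $G \times \{1\}$ by $\varphi(y) = (-1/2)^j$ if $y$ is at
distance $2j$ from a fixed vertex of $G \times \{1\}$.
A vertex at distance $2j+1$ has one neighbor at distance $2j$ and two at distance
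$2j+2$, so the sum of $\varphi$ over its neighbors is $0$.
For $j \geq 1$ there are $3 \cdot 2^{2j-1}$ vertices at distance $2j$, whence
$\varphi \in \ell^q$ for all $2 < q \leq \infty$.
Thus $\varphi$ is a nonzero functional on $\ell^p(G)$ which vanishes on the range
of $a$.
\end{proof}

\section{Random sums of translates in amenable groups}

\label{amenable_section}

This section is devoted to Theorem \ref{amenable_thm}.
Throughout, $G$ is amenable and $1 \leq p \leq 2$.
We will test the operator on random sums of translates of one vector, in the
manner of the transference method \cite{CoifmanWeiss}.
When every translate is given a random sign, such sums measure the $\ell^2$ norm
of the vector; compare Herz's theorem that $\ell^p$ convolvers of an amenable
group are bounded on $\ell^2$ \cite{Herz}.
This will produce an inverse on $\ell^2$.
When only a sparse random set of translates is used, they measure the $\ell^p$
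norm, and this will force the kernel of the inverse to lie in $\ell^p$.
The three-valued random variables which interpolate between the two norms are
those of Rosenthal \cite{Rosenthal}.

For $0 < \gamma \leq 1$, let $\xi_g$ $(g \in G)$ be independent random variables
which take each of the values $\pm 1$ with probability $\gamma/2$ and the value
$0$ with probability $1 - \gamma$.
If $\alpha \in \ell^2(G)$, then $\sum_g \alpha(g) \xi_g$ converges in $L^2$ and
\begin{equation} \label{moment}
\Ebb \Big| \sum_g \alpha(g) \xi_g \Big|^p \leq \|\alpha\|_2^p
\leq \sum_g |\alpha(g)|^p .
\end{equation}
For $h \in \ell^2(G)^n$, define
\[
N_\gamma(h) =
\Big( \sum_{i=1}^n \Ebb \Big| \sum_g h_i(g) \xi_g \Big|^p \Big)^{1/p}.
\]
By (\ref{moment}), $N_\gamma$ is a continuous seminorm on $\ell^2(G)^n$ and
$N_\gamma(h) \leq \|h\|_p$.
Khintchine's inequality states that
$\Ebb|\sum_g \alpha(g)\xi_g| \geq \|\alpha\|_2/\sqrt{3}$ when $\gamma = 1$.
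Hence $N_1$ is equivalent to the norm of $\ell^2(G)^n$.
The first lemma describes the other extreme.

\begin{lem} \label{sparse_lem}
If $u \in \ell^2(G)^n$ and $N_\gamma(u)^p \leq C \gamma$ for all
$0 < \gamma \leq 1$, then $u \in \ell^p(G)^n$ and $\|u\|_p^p \leq C$.
\end{lem}

\begin{proof}
Let $K \subseteq G$ be finite and nonempty.
The sum $\sum_{g \in K} u_i(g) \xi_g$ is the conditional expectation of
$\sum_{g \in G} u_i(g) \xi_g$ given $\xi_g$ $(g \in K)$, and so its $p$th moment is
no larger.
Keeping only the events on which exactly one $\xi_g$ with $g \in K$ is nonzero, we
find that
\[
C \gamma \geq N_\gamma(u)^p \geq
\gamma (1-\gamma)^{|K|-1} \sum_{i=1}^n \sum_{g \in K} |u_i(g)|^p .
\]
Divide by $\gamma$, let $\gamma$ tend to $0$, and take the supremum over $K$.
\end{proof}

The second lemma is the only place where amenability is used.

\begin{lem} \label{transfer_lem}
Suppose that $T:\ell^p(G)^n \to \ell^p(G)^m$ is equivariant and that
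$\|Tx\|_p \geq c\|x\|_p$ for all $x$.
Then for all $h \in \ell^p(G)^n$ and $0 < \gamma \leq 1$,
\[
c N_\gamma(h) \leq N_\gamma(Th) \leq \|T\| N_\gamma(h).
\]
\end{lem}

\begin{proof}
Fix $\gamma$.
For a nonempty finite $\Phi \subseteq G$ and $h \in \ell^p(G)^l$, set
\[
h^\Phi = \sum_{t \in \Phi} \xi_t R_t h
\qquad \textrm{and} \qquad
Q_\Phi(h) = \Big( \frac{1}{|\Phi|} \Ebb \|h^\Phi\|_p^p \Big)^{1/p}.
\]
Equivariance gives $(Th)^\Phi = T(h^\Phi)$, and therefore
$c Q_\Phi(h) \leq Q_\Phi(Th) \leq \|T\| Q_\Phi(h)$.
It remains to identify the limit of $Q_\Phi$.

\begin{claim}
For every $l$ and $h \in \ell^p(G)^l$, $Q_\Phi(h)$ converges to $N_\gamma(h)$
along a F\o lner net.
\end{claim}

\begin{proof}
Applying (\ref{moment}) to each coordinate of $h^\Phi$ gives
\[
Q_\Phi(h)^p \leq
\frac{1}{|\Phi|} \sum_{i=1}^l \sum_{g \in G} \sum_{t \in \Phi} |h_i(gt^{-1})|^p
= \|h\|_p^p .
\]
Thus the seminorms $Q_\Phi$ and $N_\gamma$ are all dominated by the $\ell^p$ norm,
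and we may assume that $h$ is supported in a nonempty finite set $K$.
In this case
\[
h^\Phi_i(g) = \sum_{s \in K,\ s^{-1} g \in \Phi} h_i(s) \xi_{s^{-1} g}.
\]
Consider the contribution $\sum_i \Ebb |h^\Phi_i(g)|^p$ of a point $g$ to
$\Ebb\|h^\Phi\|_p^p$.
If $g \in \bigcap_{s \in K} s\Phi$, it is exactly $N_\gamma(h)^p$.
If $g \notin K\Phi$, it is $0$.
For every other $g$ it lies between $0$ and $\|h\|_p^p$, by (\ref{moment}).
Along a F\o lner net, both $|\bigcap_{s \in K} s\Phi|/|\Phi|$ and
$|K\Phi|/|\Phi|$ converge to $1$, and the claim follows.
\end{proof}

The lemma follows by applying the claim to $h$ and to $Th$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable_thm}]
Let $c>0$ be a lower bound for $T$.
Since $\ell^p(G)^n$ is dense in $\ell^2(G)^n$, Lemma \ref{transfer_lem} with
$\gamma = 1$ shows that $T$ extends to an equivariant operator
$\tilde T:\ell^2(G)^n \to \ell^2(G)^m$ which is bounded below.
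By Proposition \ref{finite_prop}, $n \leq m$.

Suppose now that $n = m$.
The range of $\tilde T$ is closed and, again by Proposition \ref{finite_prop},
dense.
Given $j \leq n$, there is therefore a $u \in \ell^2(G)^n$ with
$\tilde T u = \delta_j$.
Each $N_\gamma$ is continuous on $\ell^2(G)^n$, so the inequalities of Lemma
\ref{transfer_lem} hold for $\tilde T$ on all of $\ell^2(G)^n$.
In particular, for every $\gamma$,
\[
c^p N_\gamma(u)^p \leq N_\gamma(\delta_j)^p = \gamma .
\]
By Lemma \ref{sparse_lem}, $u$ is in $\ell^p(G)^n$, and hence $Tu = \delta_j$.
The range of $T$ is thus a closed invariant subspace containing every $\delta_j$,
and so it is all of $\ell^p(G)^n$.
\end{proof}

Theorem \ref{scalar_thm} is the combination of Theorem \ref{amenable_thm} with
Propositions \ref{large_p} and \ref{free_prop}.

\section{Embeddings which decrease dimension}

\label{nonamenable_section}

We turn to Theorem \ref{nonamenable_thm}.
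The operator will take a function on the edges of a graph and apply a fixed
matrix to its restriction to the edges at each vertex.
This is Tanner's construction of codes \cite{Tanner}.
It was used over the reals, with Kashin's subspaces as the local constraints, by
Guruswami, Lee, Razborov, and Wigderson \cite{GLR}, \cite{GLW}.
A change of behavior at $p=2$ was found for finite sparse random matrices by
Guruswami, Manohar, and Mosheiff \cite{GMM}.
The main point here is Lemma \ref{local_lem}, which says that if $p<2$, then any
function on the edges is far from being evenly spread at most vertices, provided
that the vertices are suitably weighted.

Let $\rho$ and $s_1,\ldots,s_D$ be as in Kesten's Theorem.
Consider the $D$-regular multigraph with vertex set $V = G \times \{0,1\}$ and edge
set $G \times \{1,\ldots,D\}$, in which the edge $(g,i)$ joins $(g,0)$ to
$(s_i g,1)$.
We write $e \ni v$ if $v$ is an endpoint of $e$, and then $v^e$ denotes the other
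endpoint.
If $f \in \ell^2(V)$ is nonnegative, with restrictions $f_0$ and $f_1$ to the two
sides, then
\begin{equation} \label{spectral}
\sum_{v \in V} \sum_{e \ni v} f(v) f(v^e)
\leq 2 \rho D \|f_0\|_2 \|f_1\|_2 \leq \rho D \|f\|_2^2 .
\end{equation}

An element $x$ of $\ell^p(G)^D$ is a function on the edges.
Let $x_v \in \Cbb^D$ list its values on the edges at $v$:
\[
x_{(g,0)} = (x_i(g))_{i \leq D}
\qquad \qquad
x_{(g,1)} = (x_i(s_i^{-1} g))_{i \leq D}.
\]
Define
\[
a(v) = \|x_v\|_2 \qquad \qquad
b(v) = D^{-1/2} \|x_v\|_1 \qquad \qquad
W = \sum_{v \in V} a(v)^p .
\]
Each edge has two endpoints, so $\sum_v \|x_v\|_p^p = 2\|x\|_p^p$.
Comparing the norms on $\Cbb^D$, we have for $1 \leq p \leq 2$ that
\begin{equation} \label{W_bounds}
2 D^{p/2-1} \|x\|_p^p \leq W \leq 2 \|x\|_p^p .
\end{equation}

\begin{lem} \label{local_lem}
If $1 \leq p < 2$, $x \in \ell^p(G)^D$, and $\lambda > 0$, then
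\[
\sum_{v \,:\, a(v) > 0} b(v)^2 a(v)^{p-2}
\leq 2 \big( \lambda^{2-p} + \lambda^{-p/2} \rho \big) W .
\]
\end{lem}

\begin{proof}
Fix $v$ with $a(v)>0$.
Let $L_v$ consist of the edges $e \ni v$ such that $a(v^e) \leq \lambda a(v)$, and
let $H_v$ consist of the remaining edges at $v$.
Applying the Cauchy--Schwarz inequality to each of these sets gives
\[
b(v) \leq \Big( \sum_{e \in L_v} |x(e)|^2 \Big)^{1/2}
+ \Big( \frac{|H_v|}{D} \Big)^{1/2} a(v),
\]
and hence
\begin{equation} \label{split}
b(v)^2 a(v)^{p-2} \leq
2 \sum_{e \in L_v} |x(e)|^2 a(v)^{p-2} + \frac{2}{D} \sum_{e \in H_v} a(v)^p .
\end{equation}

If $e \in L_v$ and $x(e) \ne 0$, then $0 < a(v^e) \leq \lambda a(v)$.
Because $p < 2$, it follows that $a(v)^{p-2} \leq \lambda^{2-p} a(v^e)^{p-2}$.
Collecting terms according to $w = v^e$, we obtain
\[
\sum_{v \,:\, a(v)>0} \sum_{e \in L_v} |x(e)|^2 a(v)^{p-2}
\leq \lambda^{2-p} \sum_{w \,:\, a(w) > 0} a(w)^{p-2} \sum_{e \ni w} |x(e)|^2
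= \lambda^{2-p} W .
\]

If $e \in H_v$, then $a(v)^p \leq \lambda^{-p/2} a(v)^{p/2} a(v^e)^{p/2}$.
By (\ref{spectral}) with $f = a^{p/2}$,
\[
\frac{1}{D} \sum_{v \,:\, a(v)>0} \sum_{e \in H_v} a(v)^p
\leq \lambda^{-p/2} \rho W .
\]
Summing (\ref{split}) over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonamenable_thm}]
The constants are chosen in the following order.
Let $\kappa$ be given by Kashin's Theorem for $\eta = 1/(2k)$ and set
$\theta = \kappa/4$.
Choose $0 < \lambda < 1$ with $\lambda^{2-p_0} \leq \theta^2/8$ and set
$\rho = \lambda \theta^2/8$.
For every $1 \leq p \leq p_0$ we then have
\begin{equation} \label{choice}
2 \big( \lambda^{2-p} + \lambda^{-p/2} \rho \big) \leq \theta^2/2 .
\end{equation}
Finally, take $s_1,\ldots,s_D$ from Kesten's Theorem for this $\rho$, with
$D \geq 2k$, and set $r = \lfloor \eta D \rfloor \geq 1$.

\begin{claim} \label{gadget_claim}
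There are an $r \times D$ integer matrix $B$ and a $c > 0$ such that
$\|Bu\|_2 \geq c \|u\|_2$ whenever $u \in \Cbb^D$ satisfies
$\|u\|_1 \leq \theta \sqrt{D} \|u\|_2$.
\end{claim}

\begin{proof}
Subspaces defined over the rationals are dense in each Grassmannian of $\Rbb^D$.
Hence there is such a subspace, of codimension at most $r$, on which
$\|u\|_1 \geq (\kappa/2) \sqrt{D} \|u\|_2$.
It is the real kernel of an $r \times D$ integer matrix $B$.
If $u \in \Cbb^D$ is nonzero and $Bu = 0$, then the real and imaginary parts of $u$
lie in this subspace, and one of them has Euclidean norm at least
$\|u\|_2/\sqrt{2}$.
Therefore $\|u\|_1 > \theta \sqrt{D} \|u\|_2$.
The set of Euclidean unit vectors with $\|u\|_1 \leq \theta \sqrt{D}$ is thus
disjoint from the kernel of $B$.
Since it is compact, the required $c$ exists.
\end{proof}

Set $n = D$ and $m = 2r$, so that $n \geq km$.
Define $A:\ell^p(G)^n \to \ell^p(G)^m$ by
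\[
(Ax)(g) = \big( B x_{(g,0)}, B x_{(g,1)} \big).
\]
This is a matrix over $\Zbb G$: the entries of its first $r$ rows are the integers
$B_{ji}$, and those of its last $r$ rows are the elements $B_{ji} s_i$.

Let $1 \leq p \leq p_0$ and $x \in \ell^p(G)^n$.
Let $Z$ be the set of vertices $v$ with $b(v) > \theta a(v)$; note that $a(v)>0$
for such $v$.
By Lemma \ref{local_lem} and (\ref{choice}),
\[
\theta^2 \sum_{v \in Z} a(v)^p \leq \sum_{v \in Z} b(v)^2 a(v)^{p-2}
\leq \theta^2 W/2 .
\]
If $v \notin Z$, then Claim \ref{gadget_claim} gives
$\|Bx_v\|_p \geq \|Bx_v\|_2 \geq c\, a(v)$.
Using (\ref{W_bounds}), we conclude that
\[
\|Ax\|_p^p = \sum_{v \in V} \|Bx_v\|_p^p
\geq c^p \sum_{v \notin Z} a(v)^p
\geq c^p W/2
\geq c^p D^{p/2-1} \|x\|_p^p . \qedhere
\]
\end{proof}

\begin{rem}
The constant $c$ may depend on $D$ in any way.
What matters is that $\theta$ does not, since this is what allows $\rho$, and with
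it $D$, to be chosen last.
\end{rem}

\section{Two consequences}

\label{consequence_section}

We begin with the characterization of amenability.

\begin{proof}[Proof of Theorem \ref{characterization}]
By Theorem \ref{amenable_thm}, (\ref{c_amen}) implies (\ref{c_cohopf}).
It also implies (\ref{c_finite}), because $G \times K$ is amenable when $G$ is.
An equivariant operator which is bounded below is an isomorphism onto a closed
invariant subspace, so (\ref{c_cohopf}) implies (\ref{c_matrix}).
If $G$ is nonamenable, apply Theorem \ref{nonamenable_thm} with $k=2$ and append
rows of zeros to make the matrix square.
The result is bounded below and not surjective.
Thus (\ref{c_matrix}) implies (\ref{c_amen}).

It remains to show that (\ref{c_finite}) implies (\ref{c_matrix}).
Suppose that $A \in M_n(\Cbb G)$ is bounded below on $\ell^p(G)^n$.
The symmetric group $K$ on $n+1$ letters has an irreducible representation of
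degree $n$.
Hence $\Cbb K$ has a central idempotent $z$ with $z\Cbb K \cong M_n(\Cbb)$; let
$e_{ij}$ be the matrix units of this ideal.
Consider the element
\[
a = \sum_{i,j} A_{ij} \otimes e_{ij} + 1 \otimes (1-z)
\]
of $\Cbb G \otimes \Cbb K = \Cbb[G \times K]$.
Up to equivalence of norms, $\ell^p(G \times K)$ is the direct sum of
$\ell^p(G) \otimes z\Cbb K$ and $\ell^p(G) \otimes (1-z)\Cbb K$.
On the first summand $a$ acts as a direct sum of $n$ copies of $A$, and on the
second as the identity.
So $a$ is bounded below.
By (\ref{c_finite}) it is surjective, and therefore so is $A$.
\end{proof}

The second consequence concerns the Banach algebra $\ell^1(G)$.
The (right) \emph{topological stable rank} of a unital Banach algebra
$\mathcal A$ is the least $k$ such that the right invertible rows of length $k$
are dense in $\mathcal A^k$; it is infinite if there is no such $k$
\cite{Rieffel}.

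\begin{cor}
If $G$ is nonamenable, then $\ell^1(G)$ has infinite topological stable rank.
\end{cor}

\begin{proof}
Suppose that the rank is $k < \infty$.
We first recall why right invertible $m \times n$ matrices are then dense whenever
$n \geq m+k$.
For $m=1$ this is immediate, so let $m>1$ and argue by induction.
After a small perturbation of a given matrix $A$, the first $k$ entries of its
first row form a right invertible row.
Column operations can then turn the next entry into $1$ and clear the rest of that
row.
Thus for some invertible $U$,
\[
AU = \begin{pmatrix} 1 & 0 \\ * & A' \end{pmatrix}.
\]
The induction hypothesis gives arbitrarily small perturbations of $A'$ which are
right invertible, and these yield right invertible perturbations of $A$.

By Theorem \ref{nonamenable_thm}, there is an $m \times n$ matrix $A$ which is
bounded below on $\ell^1(G)^n$, where $n \geq (k+1)m \geq m+k$.
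Being bounded below is an open condition, so after perturbing $A$ within the
matrices over $\ell^1(G)$ we may assume that $AC = 1$ for some $C$.
Then $A(CA - 1) = 0$, and since $A$ is injective, $CA = 1$.
Applying the homomorphism $a \mapsto \sum_g a(g)$ to every entry produces an
invertible $m \times n$ complex matrix.
This is impossible, since $n > m$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{characterization} shows that residual spectrum in a group algebra
does not require a free subgroup.
For example, Thompson's group $F$ does not contain $\Fbb_2$ \cite{BrinSquier} and
has recently been shown to be nonamenable \cite{OpenAI}.
Hence for each $1 \leq p<2$ there is a finite $K$ such that
$(\Cbb[F \times K],\ell^p(F \times K))$ is not surjunctive.
The factor $K$ serves only to supply matrix units, but the proof gives no way of
removing it.

\begin{question}
Is there a nonamenable group $G$ such that $(\Cbb G,\ell^p(G))$ is surjunctive
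for some $1 \leq p < 2$?
\end{question}

The element $1+s+t$ of $\Zbb\Fbb_2$ works for all $p<2$ at once, whereas the size
of the matrix constructed in Section \ref{nonamenable_section} grows as $p_0$
approaches $2$.

\begin{question}
If $G$ is nonamenable, is there a single square matrix over $\Cbb G$ which is
bounded below and not surjective on $\ell^p(G)^n$ for every $1 \leq p < 2$?
\end{question}

Finally, Theorem \ref{amenable_thm} provides an inverse only when $n=m$.

\begin{question}
Let $G$ be amenable and let $A$ be an $m \times n$ matrix over $\ell^1(G)$ which
is bounded below on $\ell^1(G)^n$.
Must $A$ have a left inverse over $\ell^1(G)$?
\end{question}

\end{document}
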